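\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\bx}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\sgn}{sgn}

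\begin{document}
\title{Traces of BV and Haj\l asz-Sobolev functions\\ on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Om$ be any open set in a complete doubling metric measure space with a $(1,1)$-Poincar\'e inequality. For every BV function on $\Om$ we construct a locally Lipschitz function in the local Haj\l asz-Sobolev space $M^{1,1}_{c_H}(\Om)$ that has the same trace at every boundary point where the BV function has one. This removes the measure doubling hypothesis from a theorem of Lahti, Li, and Wang. For the global space $M^{1,1}(\Om)$ we replace their uniformity hypothesis by a necessary and sufficient condition: for any open set and any boundary measure for which traces exist, $\BV(\Om)$ and $M^{1,1}(\Om)$ have the same traces if and only if the sets of finite perimeter satisfy a covering inequality.
\end{abstract}

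\section{Introduction}

Let $(X,d,\mu)$ be a complete metric space with a doubling measure and a $(1,1)$-Poincar\'e inequality, and let $\emptyset\ne\Om\subsetneq X$ be open. A function $u$ on $\Om$ has the trace $Tu(x)\in\R$ at $x\in\bx$ if
\[
\lim_{r\to0^+}\fint_{B(x,r)\cap\Om}|u-Tu(x)|\,d\mu=0.
\]
Under regularity assumptions on the boundary, the traces of BV and Newton-Sobolev functions are described in \cite{LS,Ma,MSS}; see \cite{Tyu} for recent weighted Euclidean results. Traces of Haj\l asz-Sobolev and Hardy-Sobolev functions on regular sets are studied in \cite{KSW,SS}.

Lahti, Li, and Wang \cite{LLW} compared the boundary values of the four classes
\begin{equation}\label{eq:chain}
M^{1,1}(\Om)\subset M^{1,1}_{c_H}(\Om)\subset N^{1,1}(\Om)\subset\BV(\Om),
\end{equation}
whose definitions are recalled in Section \ref{sec:prelim}. They proved that the last two always have the same traces. To pass to the local Haj\l asz space $M^{1,1}_{c_H}(\Om)$, they assumed the measure density condition $\mu(B(x,r)\cap\Om)\gtrsim\mu(B(x,r))$, or at least that $\mu|_\Om$ is doubling. To reach $M^{1,1}(\Om)$, they assumed in addition that $\Om$ is a uniform domain. See \cite[Theorems 1.6 and 1.7, Corollary 1.8]{LLW}.

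In this paper we determine what is needed for each of these two steps. The first needs no assumption at all. For $0<q<\infty$, write $T_qu(x)=a\in\R$ if $\fint_{B(x,r)\cap\Om}|u-a|^q\,d\mu\to0$ as $r\to0^+$. Define $T_\infty$ in the same way with $\|u-a\|_{L^\infty(B(x,r)\cap\Om)}$, and the approximate limit $T_0$ with $\fint_{B(x,r)\cap\Om}\min\{1,|u-a|\}\,d\mu$. Thus $T=T_1$. We put $\delta(y):=\dist(y,X\setminus\Om)$. As in \cite{LLW}, we take $c_H:=1/(50\lambda)$, where $\lambda$ is the dilation constant of the Poincar\'e inequality. Any smaller positive value works as well.

\begin{theorem}\label{thm:local}
For every $u\in\BV(\Om)$ there is $v\in M^{1,1}_{c_H}(\Om)\cap\liploc(\Om)$ such that
\begin{equation}\label{eq:local-norm}
\|v\|_{M^{1,1}_{c_H}(\Om)}+\int_\Om\frac{|u-v|}{\delta}\,d\mu\le C\|u\|_{\BV(\Om)}
\end{equation}
and such that, for every $x\in\bx$ and every $q\in[0,\infty]$ for which $T_qu(x)$ exists,
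\[
T_qv(x)=T_qu(x).
\]
The constant $C$ depends only on the doubling and Poincar\'e constants of $X$.
\end{theorem}

Theorem \ref{thm:local} implies the statements on $M^{1,1}_{c_H}(\Om)$ in \cite[Theorems 1.6 and 1.7]{LLW}; see Remark \ref{rem:recover}. It has to be formulated in terms of traces. On a general open set, one cannot make the averages of $|u-v|$ tend to zero even at $\cH$-almost every boundary point, where $\cH$ is the codimension $1$ Hausdorff measure (Example \ref{ex:discs}).

From now on $\sigma$ is an arbitrary measure on $\bx$. Only its null sets will matter. We say that a space in \eqref{eq:chain} \emph{admits traces} if each of its elements has a trace $\sigma$-a.e. Its \emph{trace space} is then the set of these traces, modulo equality $\sigma$-a.e., with the quotient norm. The proof of Theorem \ref{thm:local} also yields the following.

\begin{corollary}\label{cor:local}
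If one of the spaces $M^{1,1}_{c_H}(\Om)$, $N^{1,1}(\Om)$, $\BV(\Om)$ admits traces, then all three do, and their trace spaces are equal with equivalent norms.
\end{corollary}

For the global space $M^{1,1}(\Om)$ the answer depends on $\Om$, through the following set function. We write $r_B$ for the radius of a ball $B$.

\begin{definition}\label{def:sep}
A countable family $\mathcal F$ of balls of radii at most $1$ \emph{separates} a set $A\subset\bx$ if, after a $\sigma$-null set is removed from $\bx$,
\begin{enumerate}[(i)]
\item every $x\in A$ lies in a ball of $\mathcal F$, and
\item for all $x\in A$ and $y\in\bx\setminus A$, some $B\in\mathcal F$ with $r_B\le d(x,y)$ contains $x$ or $y$.
\end{enumerate}
We set
\[
\Sep_\sigma(A):=\inf\Big\{\sum_{B\in\mathcal F}\frac{\mu(2B\cap\Om)}{r_B}:\ \mathcal F\text{ separates }A\Big\}.
\]
\end{definition}

\begin{theorem}\label{thm:global}
Suppose that $\BV(\Om)$ admits traces. Then the following are equivalent.
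\begin{enumerate}[(a)]
\item The trace of every function in $\BV(\Om)$ agrees $\sigma$-a.e.\ with the trace of a function in $M^{1,1}(\Om)$.
\item There is $K_1>0$ such that for every $u\in\BV(\Om)$ there is $v\in M^{1,1}(\Om)\cap\liploc(\Om)$ with $Tv=Tu$ $\sigma$-a.e.\ and $\|v\|_{M^{1,1}(\Om)}\le K_1\|u\|_{\BV(\Om)}$.
\item There is $K_2>0$ such that for every $E\subset\Om$ with $\chi_E\in\BV(\Om)$,
\[
\Sep_\sigma(\{x\in\bx:\,T\chi_E(x)=1\})\le K_2\big(\mu(E)+P(E,\Om)\big).
\]
\end{enumerate}
\end{theorem}

The only hypothesis is that the trace space under discussion exists. In particular, $\Om$ need not be connected and $\mu|_\Om$ need not be doubling. Condition (c) is in the spirit of the Burago--Maz'ya conditions for traces and extensions of BV functions \cite[Chapter 9]{Maz}. On the way, we describe the trace space of $M^{1,1}(\Om)$ whenever it exists (Theorem \ref{thm:description}).

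Condition (c) can fail on a planar domain that satisfies the measure density condition, supports a $(1,1)$-Poincar\'e inequality, and has a boundary of finite length (Example \ref{ex:holes}). It also holds on many non-uniform domains.

\begin{corollary}\label{cor:L1}
Suppose that $\cH(\bx)<\infty$ and that every $u\in\BV(\Om)$ has a trace $Tu\in L^1(\bx,\cH)$. Then each of the four spaces in \eqref{eq:chain} has the trace space $L^1(\bx,\cH)$.
\end{corollary}

In \cite[Theorem 5.6]{LLW}, this conclusion is deduced from \cite{MSS} for bounded uniform domains with measure density, a Poincar\'e inequality, and an Ahlfors codimension $1$ regular boundary.

Section \ref{sec:prelim} contains the notation and a lemma on traces of series. Theorem \ref{thm:local} and Corollary \ref{cor:local} are proved in Section \ref{sec:local}, and Theorem \ref{thm:global} in Section \ref{sec:global}. Section \ref{sec:examples} contains the proof of Corollary \ref{cor:L1} and the examples.

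\section{Preliminaries}\label{sec:prelim}

Balls are open and come with a prescribed center and radius, and $aB(x,r):=B(x,ar)$. The measure $\mu$ is Borel regular, and $0<\mu(2B)\le C_d\mu(B)<\infty$ for all balls $B$. Hence closed bounded sets are compact. The Poincar\'e inequality states that
\[
\fint_B|u-u_B|\,d\mu\le C_Pr_B\fint_{\lambda B}g\,d\mu,\qquad u_B:=\fint_Bu\,d\mu,
\]
for every upper gradient $g$ of $u\in L^1_{\mathrm{loc}}(X)$; here $\lambda\ge1$. Unless we say otherwise, the constants in $\lesssim$ and $\approx$, and those called $C$, depend only on $C_d$, $C_P$, and $\lambda$. The measure $\cH(A)$ is the limit, as $R\to0^+$, of the infimum of $\sum_i\mu(B_i)/r_{B_i}$ over the countable covers of $A$ by balls of radii at most $R$.

For fixed $r>0$, the function $x\mapsto\mu(B(x,r)\cap\Om)$ is positive and lower semicontinuous on $\overline\Om$. So it has a positive infimum on each compact subset of $\overline\Om$.

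The space $N^{1,1}(\Om)$ consists of the integrable functions with an integrable upper gradient \cite{HKST}. The total variation $\|Du\|$ is obtained by relaxing the integral of the upper gradient in $L^1_{\mathrm{loc}}$, and is a Borel measure \cite{Mir}. We write $\|u\|_{\BV(\Om)}:=\|u\|_{L^1(\Om)}+\|Du\|(\Om)$ and $P(E,\cdot):=\|D\chi_E\|$. We use the coarea formula \cite[Proposition 4.2]{Mir},
\[
\|Du\|(U)=\int_\R P(\{u>t\},U)\,dt\qquad\text{for open }U\subset\Om,
\]
and the relaxed Poincar\'e inequality
\begin{equation}\label{eq:PI}
\int_B|u-u_B|\,d\mu\lesssim r_B\|Du\|(2\lambda B)\qquad\text{if }2\lambda B\subset\Om.
\end{equation}

A measurable function $g\ge0$ is a \emph{Haj\l asz gradient} of $u$ on $\Om$ if
\begin{equation}\label{eq:Haj}
|u(x)-u(y)|\le d(x,y)(g(x)+g(y))
\end{equation}
for all $x,y\in\Om$ outside a $\mu$-null set. The norm of $M^{1,1}(\Om)$ is $\|u\|_{L^1(\Om)}+\inf_g\|g\|_{L^1(\Om)}$. For $M^{1,1}_{c_H}(\Om)$, the inequality \eqref{eq:Haj} is required only when $d(x,y)\le c_H\min\{\delta(x),\delta(y)\}$. All the spaces in \eqref{eq:chain} are Banach spaces. The inclusions are continuous after a choice of representatives; for the second one, apply \cite[Theorem 8.6]{H03} locally.

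For a ball $B=B(z,r)$, put
\[
\psi_B(y):=(3-2d(y,z)/r)_+ .
\]
This function is $2/r$-Lipschitz and satisfies $\chi_B\le\psi_B\le3\chi_{\frac32B}$. Thus $2r^{-1}\chi_{\frac32B}$ is a Haj\l asz gradient of $\psi_B$ on $X$.

The next lemma takes the place of the covering arguments that would require $\mu|_\Om$ to be doubling.

\begin{lemma}\label{lem:series}
Let $\mathbb X$ be $M^{1,1}(\Om)$ or $\BV(\Om)$, and suppose that $\mathbb X$ admits traces. If $\sum_i\|u_i\|_{\mathbb X}<\infty$, then
\[
\sum_i|Tu_i|<\infty\quad\text{and}\quad T\Big(\sum_iu_i\Big)=\sum_iTu_i\qquad\sigma\text{-a.e.}
\]
\end{lemma}

\begin{proof}
Choose numbers $1\le L_i\nearrow\infty$ with $\sum_iL_i\|u_i\|_{\mathbb X}<\infty$. Taking absolute values does not increase the norm, so $H:=\sum_iL_i|u_i|\in\mathbb X$. Let $x$ be a point where $H$ and all the $u_i$ have traces. Comparing $H$ with its partial sums gives $\sum_iL_i|Tu_i(x)|\le TH(x)<\infty$. For every $n$ we therefore have
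\[
\limsup_{r\to0^+}\fint_{B(x,r)\cap\Om}\Big|\sum_i\big(u_i-Tu_i(x)\big)\Big|\,d\mu\le\frac{2\,TH(x)}{L_n},
\]
since the first $n$ terms contribute nothing in the limit. Let $n\to\infty$.
\end{proof}

\section{Traces of $\BV(\Om)$ and $M^{1,1}_{c_H}(\Om)$}\label{sec:local}

Fix $u\in\BV(\Om)$. We use the Whitney covering $\{B_j=B(x_j,r_j)\}_{j\in\N}$ of $\Om$ from \cite[Section 4]{LLW}; see also \cite[Proposition 4.1.15]{HKST}. Here $r_j=\delta(x_j)/(100\lambda)$, each ball $20\lambda B_j$ meets at most $C$ of the balls $20\lambda B_k$, and $r_k\le2r_j$ when they meet. Let $\{\phi_j\}$ be a partition of unity on $\Om$ such that $0\le\phi_j\le\chi_{2B_j}$ and $\phi_j$ is $C/r_j$-Lipschitz. Put
\[
u_W:=\sum_ju_{B_j}\phi_j,\qquad V_j:=\|Du\|(20\lambda B_j),
\]
so that $\sum_jV_j\lesssim\|Du\|(\Om)$. For $x\in\bx$, let $J(x,r):=\{j:\,2B_j\cap B(x,r)\ne\emptyset\}$. For $j\in J(x,r)$ we have $100r_j\le d(x_j,x)<r+2r_j$. Hence
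\begin{equation}\label{eq:J}
r_j<r\quad\text{and}\quad2B_j\subset B(x,2r)\qquad\text{for }j\in J(x,r).
\end{equation}

The values of $u_W$ on $B(x,r)$ depend on the values of $u$ outside $B(x,r)$, and this is why doubling of $\mu|_\Om$ is used in \cite{LLW}. We will instead correct $u_W$ so that $|v-Tu(x)|$ is controlled \emph{pointwise} by $|u-Tu(x)|$, up to errors with zero trace. We start with the BV version of \cite[Theorem 4.1]{LLW}, which has the same proof.

\begin{lemma}\label{lem:uW}
We have $u_W\in\liploc(\Om)$ and $\|u_W\|_{M^{1,1}_{c_H}(\Om)}\lesssim\|u\|_{\BV(\Om)}$.
\end{lemma}

\begin{proof}
The sum defining $u_W$ is locally finite, and $\|u_W\|_{L^1(\Om)}\lesssim\|u\|_{L^1(\Om)}$ by bounded overlap. Let $x\in B_j$ and $d(x,y)\le c_H\delta(x)$. Then $y\in4B_j$. There are at most $C$ indices $k$ for which $2B_k$ meets $4B_j$, and for them $r_k\approx r_j$ and $B_k\subset10B_j$. By \eqref{eq:PI} on $10B_j$,
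\[
|u_W(x)-u_W(y)|\le\sum_k|u_{B_k}-u_{B_j}|\,|\phi_k(x)-\phi_k(y)|\lesssim d(x,y)\frac{V_j}{\mu(B_j)}.
\]
Thus we can take $g=C\sum_j\chi_{B_j}V_j/\mu(B_j)$ in \eqref{eq:Haj}.
\end{proof}

Next we majorize the oscillation of $u$ on a Whitney ball by Haj\l asz-Sobolev functions. The covering step is the usual proof of the boxing inequality; see \cite{KKST}.

\begin{lemma}\label{lem:majorant}
For each $j$ there are Lipschitz functions $0\le h_{j,1}\le h_{j,2}\le\cdots$ on $X$, with a common Haj\l asz gradient $g_j$, such that
\begin{enumerate}[(i)]
\item $\|g_j\|_{L^1(X)}\lesssim V_j$, and $h_{j,N}\lesssim r_jg_j$ for all $N$;
\item for a.e.\ $y\in2B_j$, we have $|u(y)-u_{B_j}|\le h_{j,N}(y)$ for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w:=|u-u_{B_j}|$. Then $\|Dw\|(20\lambda B_j)\le V_j$, and $\int_{3B_j}w\,d\mu\lesssim r_jV_j$ by \eqref{eq:PI}. By the coarea formula we can choose $t_k\in(2^{k-1},2^k)$, $k\in\Z$, so that the sets $E_k:=\{w>t_k\}$ satisfy
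\begin{equation}\label{eq:levels}
\sum_{k\in\Z}2^kp_k\lesssim V_j,\qquad\text{where }p_k:=P(E_k,20\lambda B_j)+\frac{\mu(E_k\cap3B_j)}{r_j}.
\end{equation}

We claim that the density points of $E_k$ in $2B_j$ are covered by a countable family $\mathcal D_k$ of balls of radii at most $10\lambda r_j$, with $\sum_{D\in\mathcal D_k}\mu(D)/r_D\lesssim p_k$. For such a point $y$, let $s_y$ be the largest of the numbers $s=2^{-m}r_j$, $m\ge0$, for which $\mu(E_k\cap B(y,s))\ge\frac12\mu(B(y,s))$. If $s_y=r_j$ for some $y$, then $\mu(2B_j)\lesssim\mu(E_k\cap3B_j)$, and we take $\mathcal D_k=\{2B_j\}$. Otherwise, for every $y$ the proportion of $B(y,2s_y)$ occupied by $E_k$ lies between $1/(2C_d)$ and $1/2$. Applying \eqref{eq:PI} to $\chi_{E_k}$, we get
\[
\mu(B(y,2s_y))\lesssim s_yP(E_k,B(y,4\lambda s_y)).
\]
The balls $B(y,4\lambda s_y)$ lie in $20\lambda B_j$. The $5r$-covering theorem applied to them proves the claim.

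Enumerate the functions $2^{k+1}\psi_D$, where $k\in\Z$ and $D\in\mathcal D_k$, adding zero terms if there are only finitely many. Let $h_{j,N}$ be the sum of the first $N$ of them, and put
\[
g_j:=\sum_{k\in\Z}\sum_{D\in\mathcal D_k}2^{k+2}r_D^{-1}\chi_{\frac32D}.
\]
Then (i) follows from \eqref{eq:levels} and $r_D\le10\lambda r_j$. Almost every $y\in2B_j$ with $2^k\le w(y)<2^{k+1}$ is a density point of $E_k$. At such a point one of the functions $2^{k+1}\psi_D$ already exceeds $w(y)$, which gives (ii).
\end{proof}

Put $h_j:=\lim_Nh_{j,N}$. Suppose that $r_j\le1$, that $|w|\le h_j$, and that $g_j$ is a Haj\l asz gradient of $w$. Then $g_j+Cr_j^{-1}h_j\lesssim g_j$ is a Haj\l asz gradient of $\phi_jw$, and $|\phi_jw|\lesssim g_j$. Therefore
\begin{equation}\label{eq:piece}
\|\phi_jw\|_{M^{1,1}(X)}\lesssim V_j.
\end{equation}

The third ingredient assigns to each Whitney ball one number, which approximates the traces at all nearby boundary points simultaneously. It is related to the extension of Baire one functions with prescribed non-tangential limits in \cite{ALP,KK}. Here the approach regions have to be adapted to the measure $\mu|_\Om$.

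\begin{lemma}\label{lem:guess}
There are numbers $a_j\in\R$ with the following property. If $x\in\bx$ and $T_0u(x)=a$, then the function $A_a(y):=\max\{|a_j-a|:\,y\in2B_j\}$ satisfies $T_qA_a(x)=0$ for all $0<q<\infty$.
\end{lemma}

\begin{proof}
For $n\in\N$ and $x\in\overline\Om$, let
\[
m_n(x):=\frac{\int_\Om(1/n-d(x,y))_+\arctan u(y)\,d\mu(y)}{\int_\Om(1/n-d(x,y))_+\,d\mu(y)},
\]
and let $f_n$ be $\tan m_n$ truncated at the levels $\pm n$. The functions $f_n$ are continuous on $\overline\Om$. The number $m_n(x)$ is a weighted mean of the averages of $\arctan u$ over the sets $B(x,t)\cap\Om$, $0<t<1/n$. So $f_n(x)\to a$ whenever $T_0u(x)=a$.

Fix $x_0\in\Om$ and let $K_n:=\{y\in\overline\Om:\,d(y,x_0)\le n\}$. By uniform continuity, there are numbers $s_n$ decreasing strictly to $0$ such that
\begin{equation}\label{eq:sn}
|f_n(y)-f_n(z)|\le1/n\qquad\text{if }y,z\in K_n\text{ and }d(y,z)\le2s_n.
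\end{equation}
Then choose numbers $t_n$ decreasing strictly to $0$ such that
\begin{equation}\label{eq:tn}
\mu(\{y\in K_n\cap\Om:\,\delta(y)<2t_n\})\le2^{-n}\inf_{z\in K_n}\mu(B(z,s_n)\cap\Om).
\end{equation}
If $t_{n+1}\le\delta(x_j)<t_n$, put $n(j):=n$ and $a_j:=f_n(x_j)$. If $\delta(x_j)\ge t_1$, put $a_j:=0$.

Suppose that $T_0u(x)=a$ and that $r$ is small. Define $m=m(r)$ by $s_{m+1}<r\le s_m$, and let $n_r:=\min\{n(j):\,j\in J(x,r)\}$. By \eqref{eq:J}, $n_r\to\infty$ as $r\to0^+$. We may thus assume that $B(x,2r)\cap\overline\Om\subset K_{n_r}$.

Let $y\in B(x,r)\cap2B_j$ and $n=n(j)$. If $n\le m$, then $d(x_j,x)<2s_n$, and \eqref{eq:sn} gives
\[
|a_j-a|\le\eps_r:=\sup_{l\ge n_r}\big(1/l+|f_l(x)-a|\big).
\]
If $n>m$, then $|a_j-a|\le n+|a|$, $y\in K_n$, and $\delta(y)<2t_n$. Since $x\in K_n$ and $s_n<r$, these points $y$ form a set of measure at most $2^{-n}\mu(B(x,r)\cap\Om)$, by \eqref{eq:tn}. Altogether,
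\[
\fint_{B(x,r)\cap\Om}A_a^q\,d\mu\le\eps_r^q+\sum_{n>m(r)}2^{-n}(n+|a|)^q\to0\qquad\text{as }r\to0^+.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $a_j$ be as in Lemma \ref{lem:guess}, and put
\[
M_j:=|u_{B_j}-a_j|,\qquad\gamma_j:=\inf\{\mu(B(z,r_j)\cap\Om):\,z\in\overline\Om,\ d(z,x_j)\le2\}>0.
\]
By Lemma \ref{lem:majorant}(ii), we can choose $N(j)$ so large that $\tilde h_j:=h_{j,N(j)}$ satisfies
\begin{equation}\label{eq:Zj}
\mu(Z_j)\le2^{-j}e^{-M_j}\gamma_j,\qquad\text{where }Z_j:=\{y\in2B_j:\,|u(y)-u_{B_j}|>\tilde h_j(y)\}.
\end{equation}
Let $I_j\subset\R$ be the smallest closed interval, possibly unbounded, that contains $u(y)$ for a.e.\ $y\in2B_j$. If $r_j\le1$, let $v_j(y)$ be the point nearest to $a_j$ in the interval
\begin{equation}\label{eq:interval}
I_j\cap[u_{B_j}-\tilde h_j(y),\,u_{B_j}+\tilde h_j(y)].
\end{equation}
Explicitly, $v_j=u_{B_j}+\sgn(b_j)\min\{|b_j|,\tilde h_j\}$, where $u_{B_j}+b_j$ is the point of $I_j$ nearest to $a_j$. If $r_j>1$, let $v_j:=u_{B_j}$. Define
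\[
v:=\sum_j\phi_jv_j\in\liploc(\Om).
\]

By \eqref{eq:piece} with $w=v_j-u_{B_j}$, we have $\|v-u_W\|_{M^{1,1}(\Om)}\lesssim\|Du\|(\Om)$. Since $\delta\ge r_j$ on $2B_j$, \eqref{eq:PI} and Lemma \ref{lem:majorant}(i) give
\[
\int_\Om\frac{|u-v|}{\delta}\,d\mu\le\sum_j\frac1{r_j}\int_{2B_j}\big(|u-u_{B_j}|+\tilde h_j\big)\,d\mu\lesssim\sum_jV_j.
\]
Together with Lemma \ref{lem:uW}, this proves \eqref{eq:local-norm}.

Now let $x\in\bx$ and $T_qu(x)=a$. Since $v_j$ takes its values in $I_j$, \eqref{eq:J} gives
\[
\|v-a\|_{L^\infty(B(x,r)\cap\Om)}\le\|u-a\|_{L^\infty(B(x,2r)\cap\Om)}.
\]
This settles the case $q=\infty$.

Let $q<\infty$ and $r<1$. Note that $T_0u(x)=a$, and that $r_j<1$ for $j\in J(x,r)$. The interval \eqref{eq:interval} always contains $u_{B_j}$, and it contains $u(y)$ for a.e.\ $y\in2B_j\setminus Z_j$. Hence $|v_j-a_j|\le|u-a_j|+M_j\chi_{Z_j}$ a.e.\ on $2B_j$. With $R:=\sup_jM_j\chi_{Z_j}$, we obtain
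\begin{equation}\label{eq:pointwise}
|v-a|\le|u-a|+2A_a+R\qquad\text{a.e.\ in }B(x,r)\cap\Om.
\end{equation}
For $j\in J(x,r)$ we have $\gamma_j\le\mu(B(x,r)\cap\Om)$ by \eqref{eq:J}. So for every $0<p<\infty$, \eqref{eq:Zj} yields
\[
\fint_{B(x,r)\cap\Om}R^p\,d\mu\le\Big(\sup_{t\ge0}t^pe^{-t}\Big)\sum_{j\in J(x,r)}2^{-j}.
\]
The right-hand side tends to $0$ with $r$, because $\min J(x,r)\to\infty$. Thus $T_pR(x)=T_pA_a(x)=0$ for all $0<p<\infty$, and \eqref{eq:pointwise} shows that $T_qv(x)=a$.
\end{proof}

\begin{remark}\label{rem:recover}
The measure $d\nu:=\chi_\Om\,\delta^{-1}|u-v|\,d\mu$ is finite, so $\nu(\{\delta<t\})\to0$ as $t\to0^+$. The $5r$-covering theorem then shows that $r\nu(B(x,r))/\mu(B(x,r))\to0$ for $\cH$-a.e.\ $x\in\bx$. Under the measure density condition it follows that $T(u-v)=0$ $\cH$-a.e., as in \cite[Theorem 1.6]{LLW}. If $\Om$ is uniform, then $M^{1,1}_{c_H}(\Om)=M^{1,1}(\Om)$ by \cite[Theorem 4.8]{LLW} (see \cite{KS} for $\R^n$), and so $v\in M^{1,1}(\Om)$.
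\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:local}]
By \eqref{eq:chain}, the hypothesis implies that $M^{1,1}_{c_H}(\Om)$ and $M^{1,1}(\Om)$ admit traces. Let $u\in\BV(\Om)$ and $H:=\sum_{r_j\le1}\phi_jh_j$. Each term vanishes near $\bx$, and the series converges absolutely in $M^{1,1}(\Om)$ by \eqref{eq:piece}. So $TH=0$ $\sigma$-a.e., by Lemma \ref{lem:series}.

By Lemma \ref{lem:majorant}(ii), $|u-u_W|\le H$ a.e.\ in $\{y\in\Om:\,\delta(y)<1\}$. Since $u_W$ has a trace $\sigma$-a.e., so does $u$, and $Tu=Tu_W$ $\sigma$-a.e. Lemma \ref{lem:uW} and \eqref{eq:chain} complete the proof.
\end{proof}

\section{Traces of $\BV(\Om)$ and $M^{1,1}(\Om)$}\label{sec:global}

Throughout this section we assume that $M^{1,1}(\Om)$ admits traces. We write
\[
\kappa(B):=\frac{\mu(2B\cap\Om)}{r_B},\qquad\|f\|_{\mathrm{Tr}}:=\inf\{\|v\|_{M^{1,1}(\Om)}:\,Tv=f\ \ \sigma\text{-a.e.}\},
\]
with $\inf\emptyset=\infty$.

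We need the following Whitney-type covering. Let $\zeta\colon X\to[0,1]$ be $1$-Lipschitz, and apply the $5r$-covering theorem to the balls $B(z,\zeta(z)/50)$. We get a countable cover $\mathcal W(\zeta)$ of $\{\zeta>0\}$ by balls $B=B(z,\zeta(z)/10)$ whose fifths are disjoint. On $2B$ we have $8r_B\le\zeta\le12r_B$, so the balls $2B$ have bounded overlap. Thus
\begin{equation}\label{eq:W}
\zeta\le11r_B\text{ on each }B\in\mathcal W(\zeta),\qquad\sum_{B\in\mathcal W(\zeta)}r_B\kappa(B)\lesssim\mu(\Om\cap\{\zeta>0\}).
\end{equation}

The next lemma is the familiar Lipschitz truncation \cite{H96}, which also underlies the atomic decomposition in \cite{BD}. Put $\bar d:=\min\{d,1\}$.

\begin{lemma}\label{lem:truncation}
Let $v\in M^{1,1}(\Om)$. For $k\in\Z$ there are functions $v_k\colon X\to[-2^k,2^k]$, which are $2^{k+1}$-Lipschitz with respect to $\bar d$, and $1$-Lipschitz functions $\eta_k\colon X\to[0,1]$, such that
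\[
|v_{k+1}-v_k|\le6\cdot2^k\eta_k,\qquad\sum_{k\in\Z}2^k\mu(\Om\cap\{\eta_k>0\})\lesssim\|v\|_{M^{1,1}(\Om)},
\]
and $Tv=\lim_{k\to\infty}v_k$ $\sigma$-a.e.
\end{lemma}

\begin{proof}
Take a Haj\l asz gradient $g\ge|v|$ with $\|g\|_{L^1(\Om)}\le2\|v\|_{M^{1,1}(\Om)}$, and set $g=\infty$ on the exceptional set. On $F_k:=\{y\in\Om:\,g(y)\le2^k\}$, the function $v$ is bounded by $2^k$ and is $2^{k+1}$-Lipschitz with respect to $\bar d$. Let $v_k$ be an extension of $v|_{F_k}$ to $X$ with the same bounds, and let $\eta_k:=\min\{1,\dist(\cdot,F_k)\}$. If $F_k=\emptyset$, take $v_k=0$ and $\eta_k=1$.

The function $w_k:=v_{k+1}-v_k$ is $6\cdot2^k$-Lipschitz, is bounded by $3\cdot2^k$, and vanishes on $F_k$. Hence $|w_k|\le6\cdot2^k\eta_k$ and $\|w_k\|_{M^{1,1}(\Om)}\lesssim2^k\mu(\Om\setminus F_k)$. Moreover, $\sum_k2^k\mu(\Om\setminus F_k)\le2\|g\|_{L^1(\Om)}$, and $v=\sum_{k\in\Z}w_k$ a.e.\ in $\Om$. Since $w_k$ is continuous on $X$, we have $Tw_k=w_k$ on $\bx$. The last claim now follows from Lemma \ref{lem:series}.
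\end{proof}

We can now describe the trace space of $M^{1,1}(\Om)$. For $f\colon\bx\to\R$, let $[f]$ be the infimum of $\sum_ic_i\kappa(B_i)$ over all countable families of numbers $c_i>0$ and balls $B_i$ of radii $r_i\le1$ such that
\begin{equation}\label{eq:description}
|f(x)|\le\sum_{i:\,x\in B_i}c_i,\qquad|f(x)-f(y)|\le\sum_{i:\,B_i\cap\{x,y\}\ne\emptyset}c_i\min\Big\{1,\frac{d(x,y)}{r_i}\Big\}
\end{equation}
for all $x,y\in\bx$ outside a $\sigma$-null set. (The Whitney balls of Section \ref{sec:local} are no longer in use.)

\begin{theorem}\label{thm:description}
We have $\|f\|_{\mathrm{Tr}}\approx[f]$. Moreover, if \eqref{eq:description} holds and $\sum_ic_i\kappa(B_i)<\infty$, then $f$ is $\sigma$-a.e.\ the trace of some $v\in\liploc(\Om)$ with $\|v\|_{M^{1,1}(\Om)}\lesssim\sum_ic_i\kappa(B_i)$.
\end{theorem}

\begin{proof}
Suppose first that $f=Tv$ with $v\in M^{1,1}(\Om)$. With the notation of Lemma \ref{lem:truncation} and its proof, $f=\sum_kw_k$ $\sigma$-a.e. Give each $B\in\mathcal W(\eta_k)$, $k\in\Z$, the weight $c:=132\cdot2^kr_B$. If $\eta_k(x)>0$ and $\eta_k(x)\ge\eta_k(y)$, choose $B\in\mathcal W(\eta_k)$ containing $x$. Then $|w_k(x)|\le c$ and
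\[
|w_k(x)-w_k(y)|\le6\cdot2^k\min\{d(x,y),22r_B\}\le c\min\{1,d(x,y)/r_B\}.
\]
Since $w_k=0$ where $\eta_k=0$, summing over $k$ gives \eqref{eq:description}. By \eqref{eq:W}, $[f]\lesssim\|v\|_{M^{1,1}(\Om)}$.

Conversely, suppose that \eqref{eq:description} holds on a set $G\subset\bx$ with $\sigma$-null complement, and that $L:=\sum_ic_i\kappa(B_i)<\infty$. The functions $f_\pm$ also satisfy \eqref{eq:description}, so we may assume that $f\ge0$. We may also assume that every $B_i$ meets $\bx$. Write $\psi_i:=\psi_{B_i}$, and define on $X$
\begin{gather*}
\omega_i(y,z):=\min\{2d(y,z)/r_i,\ \psi_i(y)+\psi_i(z)\},\\
\rho:=\sum_ic_i\omega_i,\qquad h:=\sum_ic_i\psi_i,\qquad g:=\sum_i\frac{2c_i}{r_i}\chi_{\frac32B_i}.
\end{gather*}
Since $\psi_i$ is nonnegative and $2/r_i$-Lipschitz, $\omega_i$ is a pseudometric and $|\psi_i(y)-\psi_i(z)|\le\omega_i(y,z)$. So $\rho$ is a pseudometric with values in $[0,\infty]$, and $h(y)\le h(z)+\rho(y,z)$. For $y\ne z$ we also have
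\begin{equation}\label{eq:rho}
\rho(y,z)\le d(y,z)(g(y)+g(z)),\qquad h\le\tfrac32g,\qquad\|g\|_{L^1(\Om)}\le2L.
\end{equation}
If $y\in\Om\cap\frac32B_i$, then $\delta(y)<\frac52r_i$, and so $B(y,\delta(y)/5)\subset2B_i\cap\Om$. It follows that $g(y)\le2L/\mu(B(y,\delta(y)/5))$. Thus $g$ is locally bounded in $\Om$.

By \eqref{eq:description}, on $G$ we have $f\le h$ and $|f(x)-f(y)|\le\rho(x,y)$. We take the McShane extension of $f$ with respect to $\rho$, truncated by $h$:
\[
v(y):=\min\Big\{h(y),\ \inf_{x\in G}\big(f(x)+\rho(x,y)\big)\Big\},\qquad y\in\Om\cup G.
\]
Then $v$ is finite, $0\le v\le h$, $v=f$ on $G$, and $|v(y)-v(z)|\le\rho(y,z)$ on $\Om\cup G$. By \eqref{eq:rho}, $v\in\liploc(\Om)$ and $\|v\|_{M^{1,1}(\Om)}\le5L$.

It remains to identify the trace. Let $H_n:=\sum_{i>n}c_i\psi_i$. Since $\|\psi_i\|_{M^{1,1}(\Om)}\le5\kappa(B_i)$, Lemma \ref{lem:series} shows that for $\sigma$-a.e.\ $x\in G$ we have $TH_n(x)=H_n(x)<\infty$ for all $n$. For such $x$ and all $y\in\Om$,
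\[
|v(y)-f(x)|\le\rho(x,y)\le d(x,y)\sum_{i\le n}\frac{2c_i}{r_i}+H_n(x)+H_n(y).
\]
Hence $\limsup_{r\to0^+}\fint_{B(x,r)\cap\Om}|v-f(x)|\,d\mu\le2H_n(x)$. This tends to $0$ as $n\to\infty$.
\end{proof}

For characteristic functions one can dispense with the weights $c_i$ and with the balls that are larger than $d(x,y)$. We show this by rounding with respect to a randomly shifted grid.

\begin{proposition}\label{prop:sets}
For every $A\subset\bx$ we have $\|\chi_A\|_{\mathrm{Tr}}\approx\Sep_\sigma(A)$.
\end{proposition}

\begin{proof}
A family that separates $A$ satisfies \eqref{eq:description} for $f=\chi_A$, with all $c_i=1$. So $\|\chi_A\|_{\mathrm{Tr}}\lesssim\Sep_\sigma(A)$.

Conversely, let $v\in M^{1,1}(\Om)$ with $Tv=\chi_A$ $\sigma$-a.e., and apply Lemma \ref{lem:truncation}. After removing a null set from $\bx$, we have
\begin{equation}\label{eq:tail}
|\chi_A-v_k|\le6\sum_{j\ge k}2^j\eta_j\qquad\text{for all }k.
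\end{equation}
We will construct a family $\mathcal F$ of balls with $\sum_{B\in\mathcal F}\kappa(B)\lesssim\|v\|_{M^{1,1}(\Om)}$ such that, for all $k\ge-3$ and $z\in X$,
\begin{equation}\label{eq:goal}
\sum_{j\ge k}2^j\eta_j(z)>\frac1{24}\quad\Longrightarrow\quad z\in B\text{ for some }B\in\mathcal F\text{ with }r_B\le2^{-k-3}.
\end{equation}

Such a family separates $A$. Indeed, let $x\in A$. Since $|v_{-3}|\le1/8$, \eqref{eq:tail} shows that \eqref{eq:goal} applies to $z=x$ with $k=-3$. If also $y\in\bx\setminus A$, choose $k\ge-3$ with $2^{-k-3}\le\bar d(x,y)<2^{-k-2}$. Then $|v_k(x)-v_k(y)|<1/2$. By \eqref{eq:tail}, the hypothesis of \eqref{eq:goal} holds for $z=x$ or for $z=y$, and the resulting ball has radius at most $d(x,y)$.

To construct $\mathcal F$, put
\[
\zeta_j:=\min\{\eta_j,2^{-j-3}\},\qquad S_j:=\sum_{i=-3}^j2^i\zeta_i\quad(j\ge-3),\qquad S_{-4}:=0.
\]
The function $S_{j-1}$ is $2^j$-Lipschitz. So for $B\in\mathcal W(\zeta_j)$, the interval
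\[
I_{j,B}:=\big[\inf\nolimits_BS_{j-1},\ \sup\nolimits_BS_j\big]
\]
has length at most $13\cdot2^jr_B$, by \eqref{eq:W}. For $\tau\in[0,1/24)$, let $\mathcal F_\tau$ consist of the balls $B\in\mathcal W(\zeta_j)$, $j\ge-3$, for which $I_{j,B}$ meets $\tau+\frac1{24}\Z$. A given pair $(j,B)$ is selected for a proportion at most $24|I_{j,B}|$ of the values of $\tau$. By \eqref{eq:W} and Lemma \ref{lem:truncation},
\[
24\int_0^{1/24}\sum_{B\in\mathcal F_\tau}\kappa(B)\,d\tau\lesssim\sum_{j\ge-3}2^j\sum_{B\in\mathcal W(\zeta_j)}r_B\kappa(B)\lesssim\|v\|_{M^{1,1}(\Om)}.
\]
Fix $\tau$ for which the sum is at most its average, and let $\mathcal F:=\mathcal F_\tau$.

Suppose that the hypothesis of \eqref{eq:goal} holds. Since $2^j\zeta_j=\min\{2^j\eta_j,1/8\}$, we also have $\sum_{j\ge k}2^j\zeta_j(z)>1/24$. Hence there are $t\in\tau+\frac1{24}\Z$ and $j\ge k$ with $S_{j-1}(z)<t\le S_j(z)$. In particular $\zeta_j(z)>0$, so $z$ lies in some $B\in\mathcal W(\zeta_j)$. Then $t\in I_{j,B}$, so $B\in\mathcal F$, and $r_B\le2^{-j-3}\le2^{-k-3}$.
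\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Clearly (b) implies (a).

Assume (a). By Lemma \ref{lem:series}, the subspace $\mathcal N:=\{u\in\BV(\Om):\,Tu=0\ \sigma\text{-a.e.}\}$ contains the sums of its absolutely convergent series, so it is closed. The natural map $M^{1,1}(\Om)\to\BV(\Om)/\mathcal N$ is bounded, and it is onto by (a). The open mapping theorem gives $K$ such that $\|Tu\|_{\mathrm{Tr}}\le K\|u\|_{\BV(\Om)}$ for all $u\in\BV(\Om)$. The trace of $\chi_E$ takes only the values $0$ and $1$, so (c) follows from Proposition \ref{prop:sets}.

Assume (c), and let $u\in\BV(\Om)$. By treating $u_+$ and $u_-$ separately, we may assume that $u\ge0$ and $\eps:=\|u\|_{\BV(\Om)}>0$. Put $f:=Tu$ and $A_t:=\{T\chi_{\{u>t\}}=1\}$. By Chebyshev's inequality,
\begin{equation}\label{eq:At}
f(x)>t\ \Longrightarrow\ x\in A_t,\qquad f(x)<t\ \Longrightarrow\ x\notin A_t.
\end{equation}
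We will integrate separating families for the sets $A_t$ with respect to $t$. Some care is needed, since these families need not depend measurably on $t$, and each has its own null set.

Fix a countable dense subset of $X$. Let $\mathcal B$ be the countable set of balls that have their center in this subset, have a rational radius at most $1$, and meet $\bx$. For any ball $B$ with $r_B\le1$, the set $B\cap\bx$ is covered by at most $C$ balls $B'\in\mathcal B$ with $r_B/4\le r_{B'}\le r_B/2$ and $2B'\subset2B$. So separating families can be taken inside $\mathcal B$, at the cost of a constant factor. Let $Y$ be the separable Banach space of real sequences $c=(c_B)_{B\in\mathcal B}$ with $\|c\|:=\sum_B|c_B|\kappa(B)<\infty$.

By (c) and the coarea formula, there is a Borel function $p\colon(0,\infty)\to[0,\infty]$ with $\int_0^\infty p\,dt\lesssim K_2\|u\|_{\BV(\Om)}$ and the following property. For each $t\in\Lambda:=\{p<\infty\}$, some family $\mathcal F_t\subset\mathcal B$ separates $A_t$, and its indicator $c^t\in Y$ satisfies $\|c^t\|\le p(t)$. Let
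\[
\Gamma:=\{(t,c^t):\,t\in\Lambda\}\subset\R\times Y,
\]
and choose a sequence $(t_k,c^{t_k})$, $k\in\N$, that is dense in $\Gamma$.

By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, every Borel subset of $\R\times Y$ contains the graph of a Lebesgue measurable map defined on its projection to $\R$. We apply this to $\{(t,c)\in\overline\Gamma:\,t\in\Lambda,\ \|c\|\le p(t)\}$. We get a measurable map $\Lambda\ni t\mapsto b^t\in Y$ with $(t,b^t)\in\overline\Gamma$ and $\|b^t\|\le p(t)$. For $n\ge1$, let $\tau_n(t)$ be the first of the numbers $t_k$ such that
\[
|t_k-t|+\|c^{t_k}-b^t\|<2^{-n}\eps e^{-t}.
\]
The maps $\tau_n$ are measurable and countably valued. Define, coordinatewise,
\[
\hat c^{\,t}:=b^t+\sum_{n\ge1}|c^{\tau_n(t)}-b^t|,\qquad c:=\int_\Lambda\hat c^{\,t}\,dt.
\]
Then $\hat c^{\,t}\ge c^{\tau_n(t)}\ge0$ for all $n$, and
\[
\|c\|\le\int_0^\infty p\,dt+\eps\lesssim(K_2+1)\|u\|_{\BV(\Om)}.
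\]

Remove from $\bx$ the set where $f$ is undefined, and the null sets belonging to the countably many families $\mathcal F_{t_k}$. Let $x,y$ be remaining points with $f(y)<f(x)$, and let $\mathcal S$ be the set of balls $B\in\mathcal B$ with $r_B\le d(x,y)$ that contain $x$ or $y$. If $t\in\Lambda\cap(f(y),f(x))$, then $\tau_n(t)\in(f(y),f(x))$ for large $n$. By \eqref{eq:At}, the family $\mathcal F_{\tau_n(t)}$ then contains a ball of $\mathcal S$. Hence $\sum_{B\in\mathcal S}\hat c^{\,t}_B\ge1$, and integration in $t$ gives
\[
f(x)-f(y)\le\sum_{B\in\mathcal S}c_B.
\]
The same argument on the interval $(0,f(x))$, using Definition \ref{def:sep}(i), gives $f(x)\le\sum_{B\ni x}c_B$. So $f$ satisfies \eqref{eq:description} with the weights $c_B$, and Theorem \ref{thm:description} yields (b).
\end{proof}

\section{Examples and applications}\label{sec:examples}

We begin with the case of integrable traces.

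\begin{proof}[Proof of Corollary \ref{cor:L1}]
Here $\sigma=\cH|_{\bx}$. If $u_i\to0$ in $\BV(\Om)$, then by Lemma \ref{lem:series} a subsequence of $(Tu_i)$ tends to $0$ a.e. So $T\colon\BV(\Om)\to L^1(\bx,\cH)$ has a closed graph and is bounded. By \eqref{eq:chain}, it remains to show that $\|f\|_{\mathrm{Tr}}\lesssim\|f\|_{L^1(\bx,\cH)}$.

Let $A\subset\bx$ be a Borel set with $\cH(A)>0$. By inner regularity, up to null sets $A$ is a disjoint union of compact sets $K_n\subset A$, and $\bx\setminus A$ is a disjoint union of compact sets $L_n\subset\bx\setminus A$, $n\ge1$. We can arrange that $\sum_{n\ge2}\cH(L_n)\le\cH(A)$. Let
\[
R_n:=\min\{1,\ \dist(K_1\cup\dots\cup K_n,\ L_1\cup\dots\cup L_n)\}>0,
\]
and put $C_1:=K_1$ and $C_n:=K_n\cup L_n$ for $n\ge2$. Cover $C_n$ by balls of radii at most $R_n$ with $\sum_B\mu(B)/r_B\le\cH(C_n)+2^{-n}\cH(A)$.

Together these balls separate $A$. Indeed, if $x\in K_l$, $y\in L_m$, and $n=\max\{l,m\}$, then $x$ or $y$ lies in $C_n$, and $R_n\le d(x,y)$. Hence $\Sep_\sigma(A)\le3C_d\cH(A)$, and so $\|\chi_A\|_{\mathrm{Tr}}\lesssim\cH(A)$ by Proposition \ref{prop:sets}.

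Binary expansion writes any nonnegative $f\in L^1(\bx,\cH)$ as $\sum_{k\in\Z}2^k\chi_{A_k}$ a.e., with Borel sets $A_k$ and $\sum_k2^k\cH(A_k)=\|f\|_{L^1(\bx,\cH)}$. Extend each term and apply Lemma \ref{lem:series}. For a general $f$, treat $f_+$ and $f_-$ separately.
\end{proof}

In the examples, $X=\R^2$ with Lebesgue measure, so that $\cH\approx\cH^1$, and $\sigma=\cH|_{\bx}$.

\begin{example}
Let $\Om$ be the rectangle $(-1,1)\times(-2,2)$ with the cusp $\{x_1\ge0,\ |x_2|\le x_1^2\}$ removed. This domain is not uniform. Its upper and lower halves are Lipschitz domains, so every BV function has an integrable trace. By Corollary \ref{cor:L1}, the trace space of $M^{1,1}(\Om)$ is $L^1(\bx,\cH)$. For other Euclidean domains with an $L^1$ trace inequality, including some that are not John domains, see \cite{Maz,SWZ}.
\end{example}

The next example shows that the conditions of Theorem \ref{thm:global} can fail. In particular, uniformity in \cite[Corollary 1.8]{LLW} cannot be replaced by measure density and a Poincar\'e inequality.

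\begin{example}\label{ex:holes}
For $n\ge1$, let $\ell_n:=2^{-n-2}$ and $Q_n:=(2^{-n},0)+[0,\ell_n]^2$. Divide $Q_n$ into $4n^2$ squares of side $\eps_n:=\ell_n/(2n)$, and in each of them take the concentric closed disc of radius $\eps_n/4$. Let $\Om$ be $B(0,2)$ with the origin and all these discs removed. Then $\cH^1(\bx)\lesssim1+\sum_nn\ell_n<\infty$. The boundary is smooth away from the origin, so $\BV(\Om)$ admits traces.

For the removed discs $D$, the annuli $\frac32D\setminus D$ are pairwise disjoint subsets of $\Om$. Let $x\in\overline\Om$. If $B(x,r)$ meets a disc $D$ of radius at least $4r$, then $B(x,r)\cap\Om$ lies in the corresponding annulus. Otherwise, every disc that meets $B(x,r)$ has its annulus inside $B(x,11r)$. Each disc has area comparable to that of its annulus, and Sobolev functions extend from the annulus to the disc with a scale-invariant bound for the $L^1$-norm of the gradient. The origin is removable for $W^{1,1}$. It follows that $\Om$ satisfies the measure density condition and supports a $(1,1)$-Poincar\'e inequality. In particular, $\kappa(B)\approx r_B$ for all balls of radius at most $1$ that meet $\bx$.

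Let $E_n$ be the part of $\Om$ in the left half of $Q_n$, so that $\|\chi_{E_n}\|_{\BV(\Om)}\lesssim\ell_n$. Let $\Gamma_n$ be the union of the circles in $Q_n$, and let $x^*$ be the reflection of $x$ in the vertical midline of $Q_n$. Suppose that $\mathcal F$ separates $\{T\chi_{E_n}=1\}$. We may assume that all its balls meet $\bx$. Put $G:=\sum_{B\in\mathcal F}\chi_B/(r_B+\eps_n)$. For $x\in\Gamma_n$, the traces of $\chi_{E_n}$ at $x$ and $x^*$ differ, and $|x-x^*|\ge\eps_n/2$. Hence
\[
G(x)+G(x^*)\ge\frac1{3|x-x^*|}\qquad\text{for }\cH^1\text{-a.e.\ }x\in\Gamma_n.
\]
Since $\cH^1(\Gamma_n\cap B)\lesssim r_B(r_B+\eps_n)/\eps_n$ for every ball $B$, we get
\[
\sum_{B\in\mathcal F}\kappa(B)\gtrsim\eps_n\int_{\Gamma_n}G\,d\cH^1\gtrsim\eps_n\int_{\Gamma_n}\frac{d\cH^1(x)}{|x-x^*|}\gtrsim\eps_n\sum_{m=1}^n\frac{\ell_n}{m\eps_n}\ge\ell_n\log n.
\]
Thus (c) fails. By Theorem \ref{thm:global} and Corollary \ref{cor:local}, some function in $N^{1,1}(\Om)$ has a trace that no function in $M^{1,1}(\Om)$ attains.
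\end{example}

Finally, we show that without any assumption on $\Om$, the conclusion $T(u-v)=0$ $\cH$-a.e.\ of \cite[Theorem 1.6]{LLW} is false. This explains the formulation of Theorem \ref{thm:local}.

\begin{example}\label{ex:discs}
Let $\rho_n:=2^{-4^n}$. The discs of generation $n\ge1$ are the open discs of radius $\rho_n$ centered at $(k2^{-n},2^{-n})$, $k=1,\dots,2^n$. Let $\Om$ be the union of all generations, so that $I:=[0,1]\times\{0\}\subset\bx$. Let $u$ equal $\alpha_n:=(n^22^n\rho_n)^{-1}$ on the upper half of each disc of generation $n$, and $0$ on the lower half. Then $\|u\|_{\BV(\Om)}\lesssim\sum_n2^n\rho_n\alpha_n<\infty$.

Suppose that $v\in M^{1,1}_{c_H}(\Om)$, for any value $0<c_H<1$, and that $T(u-v)=0$ on a subset of $I$ of positive length. Let $g\in L^1(\Om)$ be as in \eqref{eq:Haj} for $v$. For $x\in I$ and $n\ge3$, the set $B(x,\frac74\cdot2^{-n})\cap\Om$ contains a disc of generation $n$ and has area at most $C\rho_n^2$. Hence there is $c>0$ such that, for all large $n$, at least $c2^n$ discs $D$ of generation $n$ satisfy $\int_D|u-v|\,dy\le C\rho_n^2$.

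In such a disc, \eqref{eq:Haj} holds on the concentric square of side $2b\rho_n$, where $b:=c_H/8$. For a.e.\ point $y$ of this square at height $t>0$ above the center, and its mirror image $y^*$ below,
\[
g(y)+g(y^*)\ge\frac{\alpha_n-|u-v|(y)-|u-v|(y^*)}{2t}.
\]
Integrating over $\rho_n\alpha_n^{-1/2}<t<b\rho_n$, we obtain for large $n$
\[
\int_Dg\,dy\ge b\rho_n\alpha_n\log(b\alpha_n^{1/2})-C\rho_n\alpha_n^{1/2}\ge\frac b4\rho_n\alpha_n\log\alpha_n.
\]
Summing over the discs shows that $\sum_nn^{-2}\log\alpha_n<\infty$, which is false. So no such $v$ exists. By \cite[Theorem 1.2]{LLW} there is $\tilde u\in N^{1,1}(\Om)$ with $T(u-\tilde u)=0$ on all of $\bx$, and the same conclusion holds for $\tilde u$.
\end{example}

\end{document}
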